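\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf Finite-Size Effects and Operator Product Expansions between Two Walls: Exact Solution of the $O(N)$ Model at Large $N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large momentum expansion of the inverse auxiliary field propagator in the $O(N)$ vector model is extended, at large $N$ and for $2<d<4$, from a periodic strip to layered geometries. It is then used to solve the strip with two free walls, whose position-dependent saddle point has been accessible only numerically or in limiting cases. The gap equation is shown to be equivalent to Bethe-like equations for the spectrum. These lead to a pair of one-dimensional integral equations with at most one solution. The shadow cancellation and the relation between the energy momentum tensor and the free energy keep their periodic form, with the exponent of the Bose factor replaced by this solution. The high temperature asymptotics of the Casimir force in $d=3$ is obtained in closed form.
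\end{abstract}

A critical system confined to a strip of width $L$ differs from the bulk by universal terms, which conformal field theory relates to the operator product expansion (OPE). For $d>2$, Petkou and Vlachos \cite{PV} exhibited this relation in the large $N$ vector model with periodic boundary conditions. They found that the gap equation is the condition for the ``shadow'' field of dimension $d-2$ to drop out of the inverse propagator of the auxiliary field. They also found that the energy momentum tensor term in this propagator gives the free energy, as required by \cite{Cardy}. The periodic problem has since been treated for all spins \cite{IKMPS,PS} and at the next order in $1/N$ \cite{DPW}. All this work relies on a constant saddle point.

In a strip with free walls, which is the geometry of film experiments and of the fusion of conformal boundaries \cite{DKPW}, the saddle point is instead the potential of a self-consistent Schr\"odinger equation. Bray and Moore \cite{BM} found it for one wall at criticality. Rutkevich and Diehl \cite{RD} found the scattering data of one wall at all temperatures in $d=3$, and the low temperature limit for two walls. Apart from such limits and the expansion in $4-d$ \cite{KD}, the two-wall problem has been solved only numerically \cite{Num,DBR}. The review \cite{DR17} describes this situation.

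In this letter we extend the analysis of \cite{PV} to layered geometries and use it to solve the two-wall problem. From the inverse propagator we construct a function of a spectral parameter which is independent of position exactly when the gap equation holds. Between two walls this function factorises, and its analyticity leads to the integral equations (\ref{tba}), which contain no potential, wave function or cut-off. Our main result is that the formulae (\ref{bubble}) and (\ref{pv}) of the periodic strip remain exact between walls, once $\alpha$ is taken to be the solution of (\ref{tba}). The idea of trading the potential for spectral data is from \cite{RD}. The tools come from finite-gap theory \cite{GD,Nov,MO}, whose resolvent equation was applied to two-dimensional gap equations in \cite{BD,GPV}.

The action of the model is $\frac12\int{\rm d}^dx\,[(\partial\phi)^2+\sigma(\phi^2-\phi_0^2)]$, where $\phi$ has $N$ components. At large $N$ the auxiliary field takes a value $\sigma=v(z)$, with $z$ the coordinate across the strip. We work in the symmetric phase, where $H=-\partial_z^2+v$ is strictly positive. Set
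\begin{equation}
s=\frac{d-3}{2},\qquad K=\frac{1}{(4\pi)^{s+1}\Gamma(s+1)},\qquad
R(z,\lambda)=\langle z|(H-\lambda)^{-1}|z\rangle ,
\end{equation}
so that $|s|<\frac12$. Formulae at $s=0$ are understood as limits. If $\mu$ is the square of the momentum along the strip, the momentum integral is $K\int{\rm d}\mu\,\mu^s$. At interior points $R(z,-\mu)$ has the WKB expansion $\frac12\mu^{-1/2}(1-v/2\mu+\cdots)$, which may be differentiated in $z$. We define
\begin{equation}
\gamma_j(z)=\fp\int_0^\infty{\rm d}\mu\,\mu^{s+j}R(z,-\mu),\qquad
\Psi(z,\lambda)=\int_0^\infty{\rm d}\mu\,\frac{\mu^sR(z,-\mu)}{\mu+\lambda}\,. \label{def}
\end{equation}
The finite part discards power divergences, and there are no logarithmic ones. The function $\Psi$ is analytic in the $\lambda$ plane cut along $(-\infty,0]$. Since $\langle\phi^2\rangle=NK\gamma_0$, the gap equation is
\begin{equation}
\gamma_0(z)=-t, \label{gap}
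\end{equation}
with $t\propto T-T_c$. For $d=3$ and $T>T_c$, $t$ is the inverse correlation length.

For periodic boundary conditions $v=M^2$ and $R=\coth(LE/2)/2E$, where $E=\sqrt{\mu+M^2}$. The inverse propagator of \cite{PV}, at non-zero momentum $2k$ across the strip, is then $\frac14K\Psi(M^2+k^2)=\frac14KB$, where
\begin{equation}
B=\int_M^\infty{\rm d}E\,\frac{\rho\,\coth\alpha}{E^2+k^2},\qquad \rho=\mu^s=(E^2-M^2)^s, \label{bubble}
\end{equation}
and $\alpha=LE/2$. Let $F$ be the free energy per unit area and $P=-\partial F/\partial L$. At $t=0$ the shadow cancellation and the energy momentum tensor term of \cite{PV} read
\begin{gather}
\frac{\Gamma(\frac{d-1}2)\Gamma(1-\frac d2)}{4\sqrt\pi}+\cI_0=0,\qquad
P=-2NKM^d\Bigl(\frac{d-1}{d}\,\cI_0+\cI_1\Bigr), \label{pv}\\
\cI_j=\int_1^\infty{\rm d}y\,\frac{(y^2-1)^{s+j}}{e^{2\alpha(My)}-1}\,. \nonumber
\end{gather}

Now let $v(z)$ be any smooth potential. The products of two solutions of $Hy=\lambda y$ span the kernel of
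\begin{equation}
\cL_\lambda=\partial_z^3-4(v-\lambda)\partial_z-2v' ,
\end{equation}
and $R(z,\lambda)$ is such a product \cite{GD}. Hence $\cL_\lambda R(z,-\mu)=4(\lambda+\mu)R'(z,-\mu)$, where a prime denotes $\partial_z$. The factor $\lambda+\mu$ cancels the denominator in (\ref{def}), so that
\begin{equation}
\cL_\lambda\Psi=4\gamma_0'\,. \label{len}
\end{equation}
Thus $\gamma_0$ is constant if and only if $\Psi$ is a quadratic form in solutions. Define
\begin{equation}
X=\Psi'^2-2\Psi\Psi''+4(v-\lambda)\Psi^2 . \label{X}
\end{equation}
Then $X'=-8\Psi\gamma_0'$, so at a saddle point $X$ depends on $\lambda$ only. If $\Psi=c_1y_1^2+c_2y_1y_2+c_3y_2^2$, where the $y_i$ have Wronskian $W$, then $X=W^2(c_2^2-4c_1c_3)$.

In the periodic case $\sqrt{-X}=2kB$, and $X$ plays the same role in general. At zero momentum along the strip, the inverse propagator has the kernel $\frac K2\int{\rm d}\mu\,\mu^s\langle z|(H+\mu)^{-1}|z'\rangle^2$. For a product of solutions $Y$, integration by parts shows that it maps $Y'$ to $\frac K4(\Psi Y'-\Psi'Y)$, up to end-point terms. The map $Y\mapsto\Psi Y'-\Psi'Y$ has eigenvalues $0$ and $\pm\sqrt X$. We use this observation only to interpret $X$.

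The large momentum expansion follows by splitting off the WKB terms of $R$ in (\ref{def}):
\begin{equation}
\Psi\sim\frac{\pi\lambda^s}{\cos\pi s}\,\varrho+\sum_{j\ge0}\frac{(-1)^j\gamma_j}{\lambda^{j+1}},\qquad
\varrho=\frac1{2\sqrt\lambda}\Bigl(1+\frac{v}{2\lambda}+\cdots\Bigr). \label{psiexp}
\end{equation}
Here $\varrho$ is the formal solution of $\cL_\lambda\varrho=0$ for which (\ref{X}) equals $-1$. The two series involve different powers of $\lambda$, so at a saddle point the second is also annihilated by $\cL_\lambda$. Its leading coefficient must then be constant. Subtracting a multiple of $\varrho$ and repeating, we find that it equals $\varrho$ times a series with constant coefficients. Therefore
\begin{equation}
\sqrt{-X}\sim\frac{\pi\lambda^s}{\cos\pi s}+\frac{2\gamma_0}{\lambda^{1/2}}-\frac{2\gamma_1+v\gamma_0}{\lambda^{3/2}}+\cdots . \label{ope}
\end{equation}
This is the OPE. Relative to the first term, the second has the dimension $d-2$ of the shadow field, and it cancels at criticality by (\ref{gap}). The third has dimension $d$, and the following ones have the dimensions of the higher spin currents.

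To identify the third coefficient, recall that
$F=\frac12NK[\fp\int{\rm d}\mu\,\mu^s\ln\det(H+\mu)+t\int v\,{\rm d}z]$
is stationary in $v$. We may therefore compute $\partial F/\partial L$ by inserting a slice of thickness $\delta L$ at any $z$. Between walls the determinant is the Wronskian of the solutions obeying the two boundary conditions, and the slice changes its logarithm by $\delta L\,[2(v+\mu)R-\frac12R'']$. Integrating over $\mu$ gives
\begin{equation}
P=-NK\bigl(\gamma_1+\tfrac12v\gamma_0\bigr). \label{P}
\end{equation}
The Casimir force is $P$ minus its value at $L=\infty$. At $t=0$ we write $P=(d-1)N\Delta/L^d$, where $\Delta$ is the Casimir amplitude.

We turn to two walls with the ordinary boundary condition. We take $v$ to be smooth on $(0,L)$, symmetric under $z\to L-z$, and of the Bray--Moore form
\begin{equation}
v=\frac{s^2-\frac14}{z^2}+\delta v,\qquad \delta v=O(z^{-\nu}),\qquad 0\le\nu<2-2|s| , \label{wall}
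\end{equation}
as $z\to0$, with wave functions behaving as $z^{1/2+s}$. Boundary scaling gives $\nu=0$ at $t=0$ and $\nu=4-d$ otherwise (see \cite{DR14} for $d=3$). Thus (\ref{wall}) covers $t=0$ for $2<d<4$, and $t\ne0$ for $\frac52<d<4$. As in the works cited, we assume that a saddle point of this type exists. No ansatz for it is made.

Let $u(z,\lambda)$ and $w(z,\lambda)$ be the solutions of
\begin{equation}
y(z)=y_0(z)+\int_0^z{\rm d}z'\,[u_0(z)w_0(z')-w_0(z)u_0(z')]\,(\delta v(z')-\lambda)\,y(z') \label{volt}
\end{equation}
with $y_0=u_0=z^{1/2+s}$ and $y_0=w_0=(z^{1/2-s}-z^{1/2+s})/2s$, respectively. The iteration converges by (\ref{wall}). The solutions are entire in $\lambda$, of order $\frac12$, and $wu'-w'u=1$. Write the reflected solution as $\tilde u(z)=u(L-z)=Cu+Dw$. Then
\begin{equation}
R=\frac{u\tilde u}{D}=uw+mu^2,\qquad m=\frac CD\,.
\end{equation}
The zeros of $D(\lambda)$ are the eigenvalues $0<\ve_1<\ve_2<\cdots$. The eigenfunctions are alternately even and odd, with $C=1$ and $C=-1$. We also need
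\begin{equation}
m_\pm=\frac{C\pm1}{D}\,.
\end{equation}
The poles of $m_+$ are the even levels and those of $m_-$ are the odd levels. The solutions $w+m_\pm u$ are even and odd, so Green's identity gives $\im m_\pm=\im\lambda\int_0^{L/2}|w+m_\pm u|^2{\rm d}z$. Hence $m_\pm$ are Herglotz functions, that is, they map the upper half plane into itself.

Iterating (\ref{volt}) around the Bessel solutions at energy $\lambda$ gives the usual estimates for perturbed Bessel operators (see \cite{KST,DF}). One has $\ve_n\simeq(n\pi/L)^2$. If $\kappa_nu(z,\ve_n)^2$ is the squared normalised eigenfunction, then for $z\le L/2$
\begin{equation}
\kappa_n=O(n^{1+2s}),\qquad u(z,\ve_n)^2-u(z,0)^2=O\bigl(z^{1+2s}\min(1,n^2z^2)\bigr). \label{est1}
\end{equation}
For $p=\sqrt{-\lambda}\to\infty$ away from the positive $\lambda$ axis,
\begin{align}
D&\simeq\frac{\Gamma(1+s)^2}{\pi}\Bigl(\frac2p\Bigr)^{2s}e^{pL}, \nonumber\\
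m&=\frac1{2s}\Bigl[1-\frac{\Gamma(1-s)}{\Gamma(1+s)}\Bigl(\frac p2\Bigr)^{2s}\Bigr]+O(p^{2s+\nu-2}\ln^2p). \label{est2}
\end{align}
In particular $D>0$ for $\lambda<\ve_1$.

We can now determine $\Psi$. Set $\ell(\lambda)=\pi(\lambda^s-1)/\sin\pi s$, which is $\ln\lambda$ for $d=3$. It is a Herglotz function, with imaginary part $\pi\mu^s$ at $\lambda=-\mu+i0$. Inserting the spectral decomposition of $R$ in (\ref{def}) gives
\begin{equation}
\Phi\equiv\Psi+\ell(\lambda)R=\sum_n\frac{\ell(\ve_n)\,\kappa_n\,u(z,\ve_n)^2}{\ve_n-\lambda}\,. \label{Phi}
\end{equation}
At a saddle point, (\ref{len}) implies $\Phi=aw^2+b\,uw+cu^2$, where $a,b,c$ are functions of $\lambda$.

The key point is that $a$ and $b$ are in fact constants. In $\Phi(z,\lambda_1)-\Phi(z,\lambda_2)$ the coefficient of $u(z,\ve_n)^2$ is $O(n^{2s+2\max(s,0)-3}\ln n)$. By (\ref{est1}), as $z\to0$ this difference equals a multiple of $u(z,0)^2$ plus $O(z^{3-2|s|}\ln^2z)$. By (\ref{volt}), replacing $u$ and $w$ in the quadratic form by their values at $\lambda=0$ makes an error of the same order. But a non-zero quadratic form in $u(z,0)$ and $w(z,0)$ is a product of two non-zero solutions, so it cannot vanish faster than $z^{1+2|s|}$. Since $1+2|s|<3-2|s|$, we conclude that $a(\lambda_1)=a(\lambda_2)$ and $b(\lambda_1)=b(\lambda_2)$.

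Furthermore, $\Phi$ is symmetric under reflection, so it is a combination of $u^2+\tilde u^2$ and $u\tilde u$. Matching the coefficients of $w^2$ and $uw$ yields
\begin{equation}
\Psi=a\,\frac{u^2+\tilde u^2}{D^2}-f\,\frac{u\tilde u}{D},\qquad f=\ell-b+2am . \label{Psi}
\end{equation}
For $\lambda\to i\infty$ the first term is exponentially small, and (\ref{psiexp}) gives $f=i\pi\lambda^s/\cos\pi s+O(\lambda^{-1/2})$. Comparison with (\ref{est2}), where $p^{2s}=e^{-i\pi s}\lambda^s$, fixes
\begin{equation}
a=\frac{4^s\,\Gamma(1+s)^2}{\cos\pi s}>0,\qquad b=\frac as-\frac\pi{\sin\pi s}\,. \label{ab}
\end{equation}
The discriminant of (\ref{Psi}) factorises,
\begin{equation}
X=f_+f_-,\qquad f_\pm=f\pm\frac{2a}{D}=\ell-b+2am_\pm . \label{fact}
\end{equation}
Since $\Psi$ is analytic in the cut plane, so is $X$. Each pole of one factor must therefore be a zero of the other:
\begin{equation}
f_-(\ve_n)=0\quad(n=1,3,\dots),\qquad f_+(\ve_n)=0\quad(n=2,4,\dots). \label{bethe}
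\end{equation}
These are the Bethe-like equations.

Conversely, (\ref{bethe}) implies that $\gamma_0$ is constant. Let $\hat\Psi$ denote the right hand side of (\ref{Psi}), with the constants (\ref{ab}). It can be written as
\[
\hat\Psi=aw^2+(b-\ell)uw+\frac{(\ell-b)^2-f_+f_-}{4a}\,u^2 ,
\]
so (\ref{bethe}) makes it analytic in the cut plane. Then $\hat\Psi+\ell R$ is meromorphic in the whole plane, with the same principal parts as $\Phi$. The difference $\hat\Psi-\Psi$ is thus entire. Its order is at most $\frac12$, as one sees on multiplying by $D^2$, and it tends to zero along the imaginary axis. By the Phragm\'en--Lindel\"of theorem it vanishes, and (\ref{len}) gives $\gamma_0'=0$.

We next convert (\ref{bethe}) into integral equations. The functions $f_\pm$ are Herglotz, so on the positive axis they increase between consecutive poles and have exactly one zero there. All these zeros are accounted for by (\ref{bethe}), as is the zero of $f_-$ in $(0,\ve_2)$. The only other possibility is one zero of $f_+$ in $(0,\ve_1)$. We call it $M^2$, and put $M=0$ if it is absent. Then $X>0$ on $(0,M^2)$ and $X<0$ on $(M^2,\infty)$. For $\im\lambda>0$ define, with principal square roots,
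\begin{equation}
k=\sqrt{\lambda-M^2},\qquad Z=\sqrt{f_+}\sqrt{f_-}=2ikB,\qquad \tan\frac q2=i\,\frac{\sqrt{f_+}}{\sqrt{f_-}}\,. \label{qB}
\end{equation}
Both $Z$ and $\tan(q/2)$ are Herglotz. The latter never equals $i$, because $f_+-f_-=4a/D\neq0$. Hence $q$ is a single-valued Herglotz function, and we choose the branch with $0\le\re q<\pi$ on $(0,\ve_1)$. It is imaginary on $(0,M^2)$. It is real and increasing on $(M^2,\infty)$, with $q(\ve_n)=n\pi$. So $B$ and $q/k$ are real on the positive axis and extend analytically to the cut plane. From (\ref{fact}) and (\ref{qB}),
\begin{equation}
\cos q=-\frac{fD}{2a},\qquad \sin q=\frac{kBD}{a}\,. \label{trig}
\end{equation}

On the upper side of the cut, $\lambda=-\mu+i0$, we have $k=iE$, and we write $q=\theta+i\alpha$. Here $D$ is real and $\im f=\pi\rho$. The imaginary part of the first equation (\ref{trig}), followed by the second equation, gives
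\begin{equation}
\sin\theta\,\sinh\alpha=\frac{\pi\rho D}{2a}>0,\qquad
B=\frac{\pi\rho}{2E}\,(\cot\theta-i\coth\alpha). \label{cut}
\end{equation}
Thus $\alpha>0$, and $\coth\alpha-1$ decays exponentially by (\ref{est2}). On a small half circle around $\lambda=0$ the term $\im\ell$ dominates $\im(fD)$, so $\im\cos q<0$ there. By continuity from the positive axis, $0<\theta<\pi$.

We now know the discontinuities of $B$ and $q/k$. Subtracting the corresponding dispersion integrals leaves functions analytic for $\lambda\neq0$. By the Herglotz property they are bounded by powers of $|\lambda|$ and $1/|\im\lambda|$. At the origin $Z=O(\lambda^{-1/2})$ and $q=O(\ln\lambda)$, so there is no pole, and the remainders are polynomials. Along the imaginary axis $B\to0$, while $q=O(\lambda)$ and $\im q\simeq L\im k$ by (\ref{est2}) and (\ref{trig}). The polynomials are therefore $0$ and $L$, and
\begin{equation}
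B=\int_M^\infty{\rm d}E\,\frac{\rho\,\coth\alpha}{E^2+k^2},\qquad
q=kL+\frac{2k}\pi\int_M^\infty\frac{\theta\,{\rm d}E}{E^2+k^2}\,. \label{disp}
\end{equation}
The first formula is exactly (\ref{bubble}). Taking $k\to iE$ and comparing with (\ref{cut}), we obtain the closed system
\begin{equation}
\boxed{\;\alpha=LE+\cH\theta,\qquad \rho\cot\theta=\cH(\rho\coth\alpha)\;} \label{tba}
\end{equation}
for $E>M$, where
\[
(\cH g)(E)=\frac{2E}{\pi}\,{\rm P}\!\!\int_M^\infty\frac{g(E')\,{\rm d}E'}{E'^2-E^2}\,.
\]

Since $B$ has the periodic form, the expansion of $2kB=\sqrt{-X}$ is given by (\ref{ope}) with $v$ replaced by $M^2$ and $R$ by $\coth\alpha/2E$. Equating the two expansions and using (\ref{gap}) and (\ref{P}), we find
\begin{equation}
t=-\fp\int_M^\infty{\rm d}E\,\rho\coth\alpha,\qquad
P=-NK\,\fp\int_M^\infty{\rm d}E\,\rho\,\bigl(E^2-\tfrac12M^2\bigr)\coth\alpha . \label{tP}
\end{equation}
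The finite parts are elementary:
\[
\fp\int_M^\infty\rho\,{\rm d}E=c_dM^{d-2},\qquad
\fp\int_M^\infty\rho\,\mu\,{\rm d}E=-\frac{d-1}{d}\,c_dM^d,
\]
with $c_d=\Gamma(\frac{d-1}2)\Gamma(1-\frac d2)/2\sqrt\pi$. The first equation (\ref{tP}) shows that $M>0$ whenever $t\ge0$. At $t=0$ the two equations become precisely (\ref{pv}). Thus the shadow cancellation fixes $ML$, and the energy momentum tensor term gives the Casimir amplitude.

The whole spectrum also follows. From (\ref{trig}) we have $f=-2kB\cot q$. Its poles and residues give
\begin{equation}
k_nL+\frac{2k_n}{\pi}\int_M^\infty\frac{\theta\,{\rm d}E}{E^2+k_n^2}=n\pi,\qquad
\kappa_n=\frac{kB}{a\,{\rm d}q/{\rm d}\lambda}\bigg|_{\ve_n}, \label{spec}
\end{equation}
where $\ve_n=M^2+k_n^2$.

It remains to show that (\ref{tba}) and the first equation (\ref{tP}) determine $M$, $\alpha$ and $\theta$. Take two solutions with the same $L$ and $t$, with $\alpha>0$, $0<\theta<\pi$ and $M_1\le M_2$. Define $q_i$ and $Z_i=2ik_iB_i$ by (\ref{disp}). We require the regularity of the physical solution: continuity up to the real axis for $\lambda\ne0$, the bounds at the origin stated above, and the validity of $q/k\to L$ and of (\ref{ope}) up to the real axis. Let $\delta$ denote the difference between the two solutions at equal $\lambda$. At infinity $\delta q=o(\lambda^{1/2})$. Also $\delta Z=O(\lambda^{-3/2})$, because the first two terms of (\ref{ope}) agree. Cauchy's theorem in the upper half plane then gives
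\begin{equation}
\int_{-\infty}^\infty{\rm d}\lambda\,\re(\delta q\,\delta Z)=0 . \label{uniq}
\end{equation}
On $(0,M_1^2)$ and $(M_2^2,\infty)$ one factor is real and the other imaginary, so the integrand vanishes. On $(M_1^2,M_2^2)$ it equals $|q_1Z_2|+|q_2Z_1|>0$. On the negative axis, by (\ref{cut}), it equals
\[
-\pi\rho\,(\delta\theta\;\delta\!\cot\theta+\delta\alpha\;\delta\!\coth\alpha)\ge0 ,
\]
since $\cot$ and $\coth$ are strictly decreasing. Hence (\ref{uniq}) forces $M_1=M_2$, $\theta_1=\theta_2$ and $\alpha_1=\alpha_2$. This completes the derivation.

The solution can be tested against four known results. In these tests, and in (\ref{tail}) below, the equations are expanded perturbatively without error estimates. For $d=4-\epsilon$ and $t=0$, (\ref{tba}) gives $\theta\simeq\pi\epsilon\sqrt{E^2-M^2}/2E$, so that $\alpha=LE+o(\epsilon)$ at fixed $E$. Then (\ref{pv}) gives $M^2L^2\simeq\pi^2\epsilon/6$, and $\Delta$ equals the free Dirichlet amplitude times $1-\frac54\epsilon+o(\epsilon)$. This is the large $N$ limit of the two-loop result \cite{KD}.

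The other three tests concern $d=3$, where $\rho=a=1$ and $K=1/4\pi$. At $t=0$ and $\lambda\to i\infty$ we have $f\simeq Z$, so by (\ref{ope}) the leading correction to the Bessel value of $m$ is $iP\lambda^{-3/2}/NK$. A term $\delta v=\beta z$ produces the correction $-\beta\int_0^\infty z^2K_0(pz)^2{\rm d}z=i\pi^2\beta\lambda^{-3/2}/32$. Hence $\beta=256\Delta/\pi L^3$, which is the distant-wall amplitude of \cite{DR14}.

Next, for $t>0$ and $L\to\infty$ we may put $\coth\alpha=1$ and $M=t$. This gives
\begin{equation}
B_0=\frac1k\arctan\frac kt,\qquad \cot\theta_0=\frac2\pi\,{\rm artanh}\frac tE\,. \label{half}
\end{equation}
By (\ref{spec}) the scattering amplitude of one wall is $B_0^{-1/2}$ and its phase shift is $\frac12(q-kL)$. Both agree with \cite{RD}.

Finally, write the Casimir force as $N\vartheta(x)/L^3$, with $x=tL$. For $x\to-\infty$, $M$ is negligible and $\cot\theta\simeq2t/\pi E$. Then $\alpha\simeq LE-(E/|t|)[1+\ln(2|t|/\pi E)]$ for $E\sim1/L$, and (\ref{tP}) gives
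\begin{equation}
\vartheta\simeq-\frac{\zeta(3)}{8\pi}\Bigl[1+\frac3{|x|}\Bigl(\ln\frac{4|x|}\pi+\gamma_E-\frac56-\frac{\zeta'(3)}{\zeta(3)}\Bigr)\Bigr].
\end{equation}
This reproduces both the logarithm and the constant found in \cite{RD}.

For $x\to+\infty$ the force was known to decay as $e^{-2x+O(\ln x)}$ \cite{DR17}, and we can now supply the prefactor. To first order in $e^{-2\alpha}$, eliminating $M$ from (\ref{tP}) gives
\begin{equation}
\vartheta\simeq-\frac{L^3}{2\pi}\int_t^\infty{\rm d}E\,E^2\,e^{-2LE-2\cH\theta_0}. \label{first}
\end{equation}
The function $\ln(2\sqrt\lambda B_0/\pi)$ vanishes at infinity and has imaginary part $\frac\pi2-\theta_0$ on the cut, where $|B_0|=\pi/(2E\sin\theta_0)$. Its dispersion relation yields
\begin{equation}
e^{-\cH\theta_0}=\frac{E\sin\theta_0}{E+t}\,e^{-J(E)},\qquad
J(E)=\frac2\pi\int_t^\infty{\rm d}E'\,\frac{\frac\pi2-\theta_0(E')}{E'+E}\,.
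\end{equation}
Substituting $E'=t\coth\pi y$ and using Binet's formula for $\ln\Gamma(\frac12)$, we get
\[
J(t)=4\int_0^\infty{\rm d}y\,\frac{\arctan2y}{e^{2\pi y}-1}=1-\ln2 .
\]
The integral (\ref{first}) is dominated by $E-t\sim1/L$, where $\sin\theta_0\simeq\pi/\ln x$. Therefore
\begin{equation}
\vartheta(x)\simeq-\frac{\pi}{4e^2}\,\frac{x^2e^{-2x}}{\ln^2x},\qquad x\to+\infty . \label{tail}
\end{equation}

We have shown that the OPE description of \cite{PV} survives the loss of translation invariance, and that together with analyticity it determines the spectrum and the Casimir force between two walls. The solution is exact in the same sense as a thermodynamic Bethe ansatz. We have not found $\Delta$ in closed form, and we have not proved the existence of the saddle point. Nor have we solved (\ref{tba}) numerically, so the value $\Delta=-0.01077340685\ldots$ obtained for $d=3$ in \cite{Num} remains available as a further test. Since (\ref{len}) does not depend on the boundary conditions, it would be interesting to apply the method to special and symmetry-breaking walls, and to the Gross--Neveu and $CP^{N-1}$ models.

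\begin{thebibliography}{99}
\bibitem{PV} A.~C.~Petkou and N.~D.~Vlachos, Phys. Lett. B446 (1999) 306, hep-th/9803149.
\bibitem{Cardy} J.~L.~Cardy, Nucl. Phys. B290 (1987) 355.
\bibitem{IKMPS} L.~Iliesiu, M.~Kolo\u glu, R.~Mahajan, E.~Perlmutter and D.~Simmons-Duffin, JHEP 10 (2018) 070.
\bibitem{PS} A.~C.~Petkou and A.~Stergiou, Phys. Rev. Lett. 121 (2018) 071602.
\bibitem{DPW} O.~Diatlyk, F.~K.~Popov and Y.~Wang, arXiv:2309.02347.
\bibitem{DKPW} O.~Diatlyk, H.~Khanchandani, F.~K.~Popov and Y.~Wang, JHEP 09 (2024) 006, arXiv:2404.05815.
\bibitem{BM} A.~J.~Bray and M.~A.~Moore, Phys. Rev. Lett. 38 (1977) 735; J. Phys. A10 (1977) 1927.
\bibitem{RD} S.~B.~Rutkevich and H.~W.~Diehl, Phys. Rev. E91 (2015) 062114, arXiv:1503.01263.
\bibitem{KD} M.~Krech and S.~Dietrich, Phys. Rev. A46 (1992) 1886.
\bibitem{Num} H.~W.~Diehl, D.~Gr\"uneberg, M.~Hasenbusch, A.~Hucht, S.~B.~Rutkevich and F.~M.~Schmidt, EPL 100 (2012) 10004, arXiv:1205.6613; arXiv:1402.3510.
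\bibitem{DBR} D.~Dantchev, J.~Bergknoff and J.~Rudnick, Phys. Rev. E89 (2014) 042116, arXiv:1210.1452.
\bibitem{DR17} H.~W.~Diehl and S.~B.~Rutkevich, Theor. Math. Phys. 190 (2017) 279, arXiv:1512.05892.
\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey, Russ. Math. Surveys 30:5 (1975) 77.
\bibitem{Nov} S.~P.~Novikov, Funct. Anal. Appl. 8 (1974) 236.
\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, Mat. Sbornik 97 (1975) 540.
\bibitem{BD} G.~Ba\c sar and G.~V.~Dunne, Phys. Rev. D78 (2008) 065022.
\bibitem{GPV} A.~Gorsky, A.~Pikalov and A.~Vainshtein, arXiv:1811.05449.
\bibitem{DR14} H.~W.~Diehl and S.~B.~Rutkevich, J. Phys. A47 (2014) 145004, arXiv:1401.1357.
\bibitem{KST} A.~Kostenko, A.~Sakhnovich and G.~Teschl, arXiv:1004.4175.
\bibitem{DF} J.~Derezi\'nski and J.~Faupin, arXiv:2111.04109.
\end{thebibliography}

\end{document}
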